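# Optimal stable approximation for heavy-tailed errors with dependent and non-stationary volatility

Claude

*Autonomous unpublished manuscript*

**Abstract.** For errors $X_i=\sigma_i\epsilon_i$ with infinite-variance noise $\epsilon_i$ and a dependent, non-stationary volatility $\sigma_i$, this paper determines how closely the partial sums can be coupled with a symmetric $\alpha$-stable process. The answer is an exact integral test. Under a second order tail condition of index $\gamma$ and natural non-degeneracy conditions, the almost sure error $o(r_n)$ is attainable if and only if $\sum_n r_n^{-q}<\infty$, where $q=\min\{2\alpha,(\alpha+2\gamma)/(1-\gamma)\}$. The physical dependence measures of the volatility only need to be summable.

For Pareto or Student noise, the optimal exponent is $\max\{1/(2\alpha),(\alpha-1)/(4-\alpha)\}$. It lies below $1/2$ for every $1<\alpha<2$ and changes form at $\alpha=(1+\sqrt{33})/4$.

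## 1 Introduction

A strong approximation theorem places a partial sum process and its limit on one probability space so that the two paths stay close. When the variance is finite, the best rates are known. For independent and identically distributed (i.i.d.) variables with $p>2$ moments, Komlós, Major and Tusnády [1] and Major [2] obtained the error $o(n^{1/p})$. The same rate holds under dependence; see Berkes, Liu and Wu [3] and the recent preprint [4] for stationary sequences, and Karmakar and Wu [5] for non-stationary ones.

Financial and network data, however, may have infinite variance together with a persistent, time-varying scale. The limit is then a stable process. Davis and Mikosch [6] and Kulik and Soulier [7] derived weak limit theorems for heavy-tailed stochastic volatility models, without approximation rates.

Quantitative results mostly concern independent increments. Stout [8] obtained almost sure errors $o(n^{1/p})$ with $p<2$, and Berkes and Dehling [9] studied invariance principles in the domain of attraction of a stable law. Berkes [10] announced the error $O(n^{1/2+\varepsilon})$ for St. Petersburg sums. Coutin, Decreusefond and Huang [11] bounded a Wasserstein distance on fractional Sobolev spaces. González Cázares, Kramer-Bang and Mijatović [12] constructed rate-optimal couplings for Lévy processes in small time. To our knowledge, the best almost sure rate for dependent, heteroskedastic errors with infinite variance has not been determined.

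This paper solves that problem when the volatility is independent of the noise and the limit is symmetric. Two obstructions decide the rate. One is the clustering of large errors caused by the volatility, and the other is the second order behavior of the noise. We show that each gives an integral test, and that a coupling exists whenever both series converge.

Section 2 gives the notation and assumptions. Section 3 states the approximation theorem, and section 4 shows that it cannot be improved. Section 5 computes the rates for standard noise distributions, and section 6 concludes. All proofs are in the Appendix.

## 2 Preliminaries

Fix $0<\alpha<2$. Let $L$ be a symmetric $\alpha$-stable Lévy process. Denote by $G$ the distribution function of $L(1)$ and by $\varphi_G(t)=\exp(-c_G|t|^\alpha)$ its characteristic function. Its Lévy measure $\Pi$ satisfies $\Pi(|x|>y)=c_\Pi y^{-\alpha}$. The model is
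$$X_i=\sigma_i\epsilon_i,\qquad S_n=X_1+\dots+X_n .$$
The $\epsilon_i$ are i.i.d. with distribution function $F$ and characteristic function $\varphi_F$, and they are independent of the sequence $\sigma$. The volatility is $\sigma_i=g_i(\dots,e_{i-1},e_i)>0$, where the $e_k$ are independent and $g_i$ may change with $i$. Define
$$v_i=\sigma_i^\alpha,\qquad \bar v_i=\mathbf Ev_i,\qquad T_n=L(\bar v_1+\dots+\bar v_n).$$
The clock of $T_n$ is deterministic. If $\sigma$ is stationary, then $T_n=L(n\bar v_1)$.

Write $\|\cdot\|_p$ for the $L^p$ norm. Let $v^{(k)}$ be the sequence $v$ computed after $e_k$ is replaced by an independent copy. We use Wu's [13] physical dependence measure, taken uniformly in time as in [5] and in Zhang and Politis [14]:
$$\delta_k=\sup_i\|v_i-v_i^{(i-k)}\|_8,\qquad \Theta=\sum_{k\ge0}\delta_k .$$
Set $\delta_k=0$ for $k<0$. For a finite set $B$, write $v(B)=\sum_{i\in B}v_i$, and similarly for other sequences. The constants $c,C>0$ may change from line to line. A *rate* is a positive nondecreasing sequence $r_n$.

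**Assumptions**

1. $\sup_i\mathbf E(\sigma_i^p+\sigma_i^{-p})<\infty$ for every $p$, and $\Theta<\infty$.

2. Put $H=F-G$. There is $0<\gamma<1$ such that
$$|H(x+u)-H(x)|\le C|x|^{-1-\alpha}\left(1+|u||x|^{-\gamma}\right)\quad\text{for }|x|\ge1,\ |u|\le|x|/2,\tag{1}$$
$$|\varphi_F(t)-\varphi_G(t)|\le C|t|^{\alpha+\gamma}\quad\text{for all }t.\tag{2}$$

3. For some $h\ge1$, either $\liminf_i\mathrm{Cov}(v_i,v_{i+h})>0$ or $\limsup_i\mathrm{Cov}(v_i,v_{i+h})<0$.

4. $\varphi_F(t)-\varphi_G(t)=(c_1+o(1))t^{\alpha+\gamma}$ as $t\downarrow0$, for a complex number $c_1\ne0$.

The two exponents of this paper are
$$q_0=\frac{\alpha+2\gamma}{1-\gamma},\qquad q=\min\{2\alpha,q_0\}.$$

**Example 1.** Let $\sigma_i=s_i\exp(\sum_{k\ge0}a_ke_{i-k})$, where the $e_k$ are standard normal, $\sum|a_k|<\infty$, and the $s_i\in[c,C]$ are arbitrary constants. Then $\delta_k\le C|a_k|$, so assumption 1 holds. Moreover,
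$$\mathrm{Cov}(v_i,v_{i+h})=\bar v_i\bar v_{i+h}\Big(\exp\big(\alpha^2\textstyle\sum_ka_ka_{k+h}\big)-1\Big).$$
So assumption 3 holds unless the log-volatility is serially uncorrelated.

**Remark 1.** Condition (1) holds if, in the tails, $F$ has a density whose ratio to the stable density is $1+O(|x|^{-\gamma})$. The summand $1$ in (1) also admits lattice distributions. Assumptions 3 and 4 are used only for the lower bounds. They say that the volatility is actually correlated and that $\gamma$ is the exact second order index.

## 3 Strong approximation theorem

**Theorem 1.** *Suppose assumptions 1 and 2 hold, and let $r_n$ be a rate with $\sum_nr_n^{-q}<\infty$. Then $(S_n)$ and $L$ can be constructed on one probability space so that*
$$S_n-T_n=o(r_n)\quad\text{almost surely.}$$
*If the $\sigma_i$ are non-random, $q$ can be replaced by $q_0$.*

**Remark 2.** The proof first replaces the noise by stable noise, and then replaces $v_i$ by $\bar v_i$. Each step splits the discrepancy at a threshold. Below the threshold, the path is moved by a controlled amount. Above it, the path is left alone and only its law is changed, at a small cost in total variation.

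This splitting is in the spirit of the Hellinger–Kantorovich distance of Liero, Mielke and Savaré [15], and the summability condition is analogous to Kakutani's [16]. The first step combines the dyadic scheme of [1] with integration by parts, which Chatterjee [17] used for Gaussian embeddings. The second step rests on the fact that rare jumps carry little information about the volatility.

## 4 Lower bounds and the integral test

**Theorem 2.** *Suppose assumptions 1 and 2 hold, and let $r_n$ be a rate. In each of the following cases, every coupling satisfies $\limsup_n|S_n-T_n|/r_n=\infty$ almost surely.*

1. *Assumption 3 holds and $\sum_nr_n^{-2\alpha}=\infty$.*
2. *Assumption 4 holds, $\sum_nr_n^{-q_0}=\infty$, and either $\gamma<\alpha/2$ or the $\sigma_i$ are non-random.*

The inequality $q_0\le2\alpha$ is equivalent to $\gamma\le\alpha/(2+2\alpha)$, which implies $\gamma<\alpha/2$. Hence the two theorems leave no gap.

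**Corollary 1.** *Suppose assumptions 1 and 2 hold. Add assumption 3 if $q=2\alpha$, and assumption 4 otherwise. For any rate $r_n$, the following are equivalent:*

- *some coupling has $S_n-T_n=o(r_n)$ almost surely;*
- *some coupling has $S_n-T_n=O(r_n)$ with positive probability;*
- $\sum_nr_n^{-q}<\infty$.

*In particular, the error $o(n^{1/q}\log^bn)$ is attainable if and only if $b>1/q$.*

**Remark 3.** Part 1 counts pairs of large errors at lag $h$. Part 2 averages empirical characteristic functions of block sums. Fourier lower bounds for couplings also appear in [12], and the combination $\alpha+2\gamma$ is familiar from Hall and Welsh's [18] bound for tail index estimation.

## 5 Explicit rates

Let $\epsilon_i$ have the symmetric Pareto density $\frac\alpha2|x|^{-1-\alpha}$ on $|x|\ge1$, or Student's distribution with $\alpha$ degrees of freedom. Choose $G$ with the same tail constant. In both cases
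$$\varphi_F(t)=1-c_G|t|^\alpha+\frac{\alpha}{2(2-\alpha)}t^2+o(t^2).$$
The stable density equals $\frac{\alpha c_\Pi}{2}|x|^{-1-\alpha}+O(|x|^{-1-2\alpha})$ in the tails [19]. Therefore assumptions 2 and 4 hold with $\gamma=\min\{\alpha,2-\alpha\}$ when $\alpha\ne1$. When $\alpha=1$, assumption 2 holds for every $\gamma<1$. Under assumptions 1 and 3, corollary 1 applies with
$$\frac1q=\max\left\{\frac1{2\alpha},\ \frac{\alpha-1}{4-\alpha}\right\}.$$
The two terms agree at $\alpha=(1+\sqrt{33})/4\approx1.686$. Below this value the dependence determines the rate, and above it the noise does. Table 1 lists some values.

*Table 1. Optimal exponents for Pareto or Student noise.*

| $\alpha$ | 1/2 | 5/4 | 3/2 | 9/5 |
|---|---|---|---|---|
| Size of the sums, $1/\alpha$ | 2 | 4/5 | 2/3 | 5/9 |
| Error with correlated volatility, $1/q$ | 1 | 2/5 | 1/3 | 4/11 |
| Error with non-random volatility, $1/q_0$ | 1/3 | 1/11 | 1/5 | 4/11 |

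## 6 Conclusion

This paper characterizes the almost sure rates at which heavy-tailed errors with dependent, non-stationary volatility can be approximated by a stable process. The characterization is exact, logarithmic factors included. Beyond summability, the speed at which the dependence decays plays no role.

The results assume a symmetric limit and a volatility independent of the noise. Skewed limits and feedback models such as GARCH are not covered.

## References

[1] J. Komlós, P. Major and G. Tusnády. An approximation of partial sums of independent RV's and the sample DF, I and II. *Z. Wahrsch. verw. Gebiete* 32:111–131, 1975, and 34:33–58, 1976.

[2] P. Major. The approximation of partial sums of independent RV's. *Z. Wahrsch. verw. Gebiete* 35:213–220, 1976.

[3] I. Berkes, W. Liu and W. B. Wu. Komlós–Major–Tusnády approximation under dependence. *Ann. Probab.* 42:794–817, 2014.

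[4] Sharp dependence conditions for Komlós–Major–Tusnády approximation of stationary processes. arXiv:2612.25775, 2026.

[5] S. Karmakar and W. B. Wu. Optimal Gaussian approximation for multiple time series. *Statist. Sinica* 30:1399–1417, 2020.

[6] R. A. Davis and T. Mikosch. Point process convergence of stochastic volatility processes with application to sample autocorrelation. *J. Appl. Probab.* 38A:93–104, 2001.

[7] R. Kulik and P. Soulier. Limit theorems for long-memory stochastic volatility models with infinite variance: partial sums and sample covariances. *Adv. Appl. Probab.* 44:1113–1141, 2012.

[8] W. Stout. Almost sure invariance principles when $EX_1^2=\infty$. *Z. Wahrsch. verw. Gebiete* 49:23–32, 1979.

[9] I. Berkes and H. Dehling. Almost sure and weak invariance principles for random variables attracted by a stable law. *Probab. Theory Related Fields* 83:331–353, 1989.

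[10] I. Berkes. Paul Lévy, strong approximation and the St. Petersburg paradox. arXiv:1609.08321, 2016.

[11] L. Coutin, L. Decreusefond and L. Huang. Rate of convergence in the functional central limit theorem for stable processes. arXiv:2401.16834, 2024.

[12] J. González Cázares, D. Kramer-Bang and A. Mijatović. Asymptotically optimal Wasserstein couplings for the small-time stable domain of attraction. arXiv:2411.03609, 2024.

[13] W. B. Wu. Nonlinear system theory: another look at dependence. *Proc. Natl. Acad. Sci. USA* 102:14150–14154, 2005.

[14] Y. Zhang and D. N. Politis. Debiased and threshold ridge regression for linear model with heteroskedastic and dependent error. arXiv:2110.13498, 2021.

[15] M. Liero, A. Mielke and G. Savaré. Optimal entropy-transport problems and a new Hellinger–Kantorovich distance between positive measures. *Invent. Math.* 211:969–1117, 2018.

[16] S. Kakutani. On equivalence of infinite product measures. *Ann. of Math.* 49:214–224, 1948.

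[17] S. Chatterjee. A new approach to strong embeddings. *Probab. Theory Related Fields* 152:231–264, 2012.

[18] P. Hall and A. H. Welsh. Best attainable rates of convergence for estimates of parameters of regular variation. *Ann. Statist.* 12:1079–1084, 1984.

[19] V. M. Zolotarev. *One-dimensional Stable Distributions.* American Mathematical Society, 1986.

[20] R. M. Dudley. *Real Analysis and Probability.* Cambridge University Press, 2002.

[21] P. Brémaud. *Point Processes and Queues: Martingale Dynamics.* Springer, 1981.

## A Some useful results

Assumption 1 implies $c\le\bar v_i\le C$. Let $\mathcal F_k=\sigma(e_j:j\le k)$ and $D_{ik}=\mathbf E(v_i|\mathcal F_k)-\mathbf E(v_i|\mathcal F_{k-1})$. As in [13],
$$v_i-\bar v_i=\sum_{k\le i}D_{ik},\qquad \|D_{ik}\|_8\le\delta_{i-k}.$$
For a fixed lag $i-k$, these terms are martingale differences. Doob's inequality therefore gives, for constants $w_i$,
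$$\Big\|\max_{k\le n}\Big|\sum_{i\le k}w_i(v_i-\bar v_i)\Big|\Big\|_2\le2\Theta\Big(\sum_{i\le n}w_i^2\Big)^{1/2}.\tag{3}$$
The products $v_iv_{i+h}$ have $L^2$ dependence measures at most $C(\delta_k+\delta_{k-h})$. So they satisfy (3) with another constant.

Let $Y_i$ be i.i.d. with law $G$, independent of $\sigma$. Put $X_i'=\sigma_iY_i$ and $X_i''=\bar v_i^{1/\alpha}Y_i$. The sequence $X''$ has the law of the increments of $T$.

For a finite vector $w$, let $|w|_*=\max_k|w_1+\dots+w_k|$. Let $I_l=\{2^l,\dots,2^{l+1}-1\}$ for $l\ge0$. Given positive radii $R=(R_l)$, define
$$\|w\|_R=\sup_l|w_{I_l}|_*/R_l .$$
Let $\mathcal L_R(\Lambda)$ be the class of functions $\Phi$ of the first $n=2^N-1$ coordinates, for any $N$, such that $|\Phi|\le1$ and $\Phi$ is $\Lambda$-Lipschitz for $\|\cdot\|_R$.

**Lemma 1.** *Let $\mu,\nu$ be finite measures of equal mass on $\mathbf R^{\mathbf N}$. Suppose*
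$$\Delta_\Lambda(\mu,\nu):=\sup_{\Phi\in\mathcal L_R(\Lambda)}|\mu\Phi-\nu\Phi|\to0\quad\text{as }\Lambda\downarrow0 .$$
*Then $\mu$ and $\nu$ have a coupling concentrated on $\{\|x-x'\|_R<\infty\}$.*

*Proof.* Let $M>0$ be the common mass, and choose $\Lambda$ with $\Delta_\Lambda\le M$. By Kantorovich–Rubinstein duality [20, theorem 11.8.2], the first $n$ coordinates have a coupling whose cost for the metric $\min(\Lambda\|x-x'\|_R,2)$ is at most $M$. Extend these to couplings of $\mu$ and $\nu$, which form a tight family. By monotone convergence, a weak limit $\pi$ has cost at most $M$ on the whole sequence.

The restriction $\pi_1$ of $\pi$ to $\{\|x-x'\|_R<2/\Lambda\}$ thus has mass at least $M/2$. Subtract its marginals from $\mu$ and $\nu$. The remainders $\mu_1,\nu_1$ satisfy
$$\Delta_{\Lambda'}(\mu_1,\nu_1)\le\Delta_{\Lambda'}(\mu,\nu)+2M\Lambda'/\Lambda\to0\quad\text{as }\Lambda'\downarrow0 .$$
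So the step can be repeated. The remaining mass tends to zero, and $\sum_k\pi_k$ is the required coupling. ∎

## B Proof of theorem 1

Lemmas 2 to 4 compare $X$ with $X'$, and lemmas 5 and 6 compare $X'$ with $X''$.

An *atom* is a measurable function $f$ that vanishes outside $[-8,8]$ and satisfies $|f|\le1$ and $\int f=\int xf=0$. A *Lipschitz atom* is also $1$-Lipschitz.

**Lemma 2.** *Under assumption 2, there are a constant $C_0$, Lipschitz atoms $f_j$ and atoms $\tilde f_j$, all vanishing outside $[-4,4]$, such that for every $J\ge0$ and $|x|\le2^J$,*
$$H(x)=C_0\sum_{j=0}^J\left(2^{-j(\alpha+\gamma)}f_j(2^{-j}x)+2^{-j(\alpha+1)}\tilde f_j(2^{-j}x)\right).$$

*Proof.* Summing (1) along a geometric sequence gives
$$|H(x)|\le C(1+|x|)^{-\alpha-\gamma}.\tag{4}$$
Let $w$ be smooth with compact support, and let $\hat w(t)=\int w(x)e^{-\mathrm itx}dx$. The function $y\mapsto\int w(x)H(x+y)dx$ vanishes at $-\infty$, and its derivative is $\frac1{2\pi}\int\hat w(t)e^{-\mathrm ity}(\varphi_F-\varphi_G)(t)dt$. Integrating this derivative and using (2) and the Riemann–Lebesgue lemma, we get
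$$\Big|\int wH\Big|\le C\int|\hat w(t)||t|^{\alpha+\gamma-1}dt .$$
Take a smooth $\chi$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. By scaling, the moments $M_{kj}=\int x^k\chi(2^{-j}x)H(x)dx$ satisfy $|M_{kj}|\le C2^{j(k+1-\alpha-\gamma)}$ for $k=0,1$.

Choose smooth $b_0,b_1$ supported in $[1,2]$ with $\int x^kb_{k'}=\mathbf 1_{k=k'}$ for $k,k'\in\{0,1\}$. Set $H_{-1}=0$ and
$$H_j(x)=\chi(2^{-j}x)H(x)-\sum_{k=0}^12^{-j(k+1)}M_{kj}\,b_k(2^{-j}x).$$
Then $H_j=H$ on $[-2^j,2^j]$ and $\int H_j=\int xH_j=0$. The difference $d_j=H_j-H_{j-1}$ vanishes outside $[-2^{j+1},2^{j+1}]$, and also on $[-2^{j-1},2^{j-1}]$ when $j\ge1$. By (1) and (4), for all $x$ and $u$,
$$|d_j(x)|\le C2^{-j(\alpha+\gamma)},\qquad|d_j(x+u)-d_j(x)|\le C2^{-j(\alpha+1)}(1+|u|2^{-j\gamma}).$$
For $|u|>2^{j-3}$ or $j\le2$, the second bound follows from the first.

Let $d_j^\circ$ be the convolution of $d_j$ with a fixed smooth probability density on $[-1,1]$, dilated by $2^{j\gamma}$. Convolution preserves the two vanishing moments. The last display gives
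$$|d_j^\circ|\le C2^{-j(\alpha+\gamma)},\qquad|(d_j^\circ)'|\le C2^{-j(\alpha+\gamma+1)},\qquad|d_j-d_j^\circ|\le C2^{-j(\alpha+1)}.$$
Rescaling $d_j^\circ$ and $d_j-d_j^\circ$ gives $f_j$ and $\tilde f_j$. ∎

Moving $m$ coordinates separately would move their partial sums by about $\sqrt m$. The next lemma shows that the same first order change of law can be produced with a much smaller displacement. Let $\phi$ be the standard normal density.

**Lemma 3.** *Let $U$ be standard normal in $\mathbf R^m$, let $f^1,\dots,f^m$ be atoms, and let $\kappa>0$. For smooth, compactly supported $\Psi$, put*
$$\mathcal D\Psi=\sum_{i=1}^m\mathbf E\Big[\frac{f^i}{\phi}(U_i)\,\partial_i\Psi(U)\Big].$$

1. *There is a random vector $W$ with $\mathcal D\Psi=\mathbf E\langle W,\nabla\Psi(U)\rangle$ and $\mathbf E|W|_*\le Cm^\kappa$.*
2. *If the atoms are Lipschitz, then for each integer $M\ge1$ there are $W$ and a centered variable $\eta$ such that*
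$$\mathcal D\Psi=\mathbf E\langle W,\nabla\Psi(U)\rangle+\mathbf E\,\eta\Psi(U),\qquad|W|_*\le CM^\kappa,\qquad\mathbf E\eta^2\le Cm/M .$$
*If $M=1$, then $W=0$.*

*Here $W$ and $\eta$ are functions of $U$ that do not depend on $\Psi$, and $C$ depends only on $\kappa$.*

*Proof.* Define $\psi_i(x)=-\phi(x)^{-1}\int_{-\infty}^xf^i$. The vanishing moments imply that $\psi_i$ is supported in $[-8,8]$ and $\mathbf E\psi_i(U_i)=0$. Both $\psi_i$ and $\psi_i'$ are uniformly bounded, and so is $\psi_i''$ for Lipschitz atoms. Integration by parts gives
$$\mathcal D\Psi=\sum_i\mathbf E\,\psi_i(U_i)\partial_i^2\Psi(U).$$
For a vector $b$, write $\mathcal T_bA=A\langle b,U\rangle-\partial_bA$. For the locally Lipschitz functions $A$ of polynomial growth used below, $\mathbf EA\,\partial_b\Psi=\mathbf E\Psi\,\mathcal T_bA$ and $\mathbf E\mathcal T_bA=0$.

At each height $s=0,\dots,\lceil\log_2m\rceil$, cut $\{1,\dots,m\}$ into consecutive blocks of length $2^s$, the last one possibly shorter. This gives a tree with at most $4m$ nodes $B$. Let $\hat B$ be the parent of $B$ and $\omega_B=\mathbf 1_B/|B|$, with $\omega_{\hat B}=0$ when $B$ is the root. Set
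$$a_B=\omega_B-\omega_{\hat B},\qquad b_B=\omega_B+\omega_{\hat B},\qquad K_B=\sum_{i\in B}\psi_i(U_i),\qquad\xi_B=\mathcal T_{b_B}K_B .$$
Since $\partial_{b_B}\partial_{a_B}=\partial_{\omega_B}^2-\partial_{\omega_{\hat B}}^2$, telescoping gives $\partial_i^2=\sum_{B\ni i}\partial_{b_B}\partial_{a_B}$. Hence
$$\mathcal D\Psi=\sum_B\mathbf E\,\xi_B\,\partial_{a_B}\Psi(U).\tag{5}$$
The vectors $a_B,b_B$ have $\ell^1$ norm at most $2$ and $\ell^2$ norm at most $2|B|^{-1/2}$. Hoeffding's inequality gives $\|K_B\|_p\le C_p|B|^{1/2}$. Therefore $\|\xi_B\|_p\le C_p$ for every $p$.

The partial sums of $a_B$ lie in $[-1,1]$, and for non-root $B$ they vanish outside $\hat B$. Thus, for any coefficients $z_B$,
$$\Big|\sum_Bz_Ba_B\Big|_*\le2\sum_s\ \max_{B\text{ at height }s}|z_B| .\tag{6}$$
For $W=\sum\xi_Ba_B$ this yields $\mathbf E|W|_*\le C_p\,m^{1/p}\log(2m)$, which proves part 1.

For part 2, split the indices into consecutive full groups of size $M$ and at most one shorter group. Apply (5) to each group. Let $\xi_B^\circ$ be $\xi_B$ clipped to $[-M^{\kappa/2},M^{\kappa/2}]$, except that $\xi_B^\circ=0$ at the root of a full group. Define
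$$W=\sum_B\xi_B^\circ a_B,\qquad\eta=\sum_B\mathcal T_{a_B}(\xi_B-\xi_B^\circ).$$
The required identity follows from (5). The coordinates of $W$ sum to zero on each full group, so (6) gives $|W|_*\le CM^\kappa$. If $M=1$, every node is the root of a full group, and $W=0$.

To bound $\eta$, note that
$$\partial_{a_B}\xi_B=\langle b_B,U\rangle\,\partial_{a_B}K_B+\langle a_B,b_B\rangle K_B-\sum_{i\in B}a_{B,i}b_{B,i}\psi_i''(U_i).$$
This and $\xi_B\langle a_B,U\rangle$ are bounded in $L^4$. So the root of a full group contributes at most $C$ to $\eta$ in $L^2$. Any other node contributes at most $C\,\mathbf P(|\xi_B|>M^{\kappa/2})^{1/4}\le CM^{-2}$.

A full group therefore has variance at most $C$, and the shorter group at most $CM^{-2}$. The groups are independent and centered, so $\mathbf E\eta^2\le Cm/M$. ∎

**Lemma 4.** *Suppose assumptions 1 and 2 hold, and $R_l\ge2^{l\kappa}$ for some $0<\kappa<1$. For $\Phi\in\mathcal L_R(\Lambda)$,*
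$$|\mathbf E\Phi(X)-\mathbf E\Phi(X')|\le C\Lambda+C\Big(\sum_l2^lR_l^{-q_0}\Big)^{1/2},$$
*where $C$ depends only on $\kappa$ and the model.*

*Proof.* By mollification, a wide cutoff and dominated convergence, we may assume that $\Phi$ is smooth and compactly supported. Condition on $\sigma$. For $0<u<1$, let $Z^u$ have independent coordinates with distribution functions $uG(x/\sigma_i)+(1-u)F(x/\sigma_i)$. Then
$$\frac d{du}\mathbf E\Phi(Z^u)=\sum_i\mathbf E\int\partial_i\Phi(Z_1^u,\dots,x,\dots,Z_n^u)\,H(x/\sigma_i)\,dx.\tag{7}$$

Write $\sigma_i=2^{k_i}\theta_i$ with $k_i\in\mathbf Z$ and $1\le\theta_i<2$. The stable density is at least $c(1+|x|)^{-1-\alpha}$ [19]. Hence the law of $\sigma_iY_i$ dominates $\sum_{j\ge0}\pi_jN(0,4^{j+k_i})$, where $\pi_j=c2^{-\alpha j}$.

We can therefore generate $Z^u$ with independent labels. Site $i$ receives label $j$ with probability $u\pi_j$, and then $Z_i^u=2^{j+k_i}U_i$ with $U_i$ standard normal. An unlabeled site is drawn from the remaining distribution. The *cell* $(l,k,j)$ consists of the $i\in I_l$ with $k_i=k$ and label $j$. Its size $m_{lkj}$ has conditional mean $u\pi_jn_{lk}$, where $n_{lk}=\#\{i\in I_l:k_i=k\}$.

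Insert lemma 2 into (7), with $J$ large enough for the support of $\Phi$, and substitute $x=2^{j+k_i}z$. The dilated functions $f_j(\cdot/\theta_i)$ and $\tilde f_j(\cdot/\theta_i)$ are still atoms, the former Lipschitz. So (7) equals the expectation of
$$\frac{c_0}u\sum_{\text{cells}}\left(2^{-j\gamma}\mathcal D\Psi+2^{-j}\tilde{\mathcal D}\Psi\right),$$
for a constant $c_0$. Here $\Psi$ is $\Phi$ viewed as a function of the $U_i$ in the cell, with the labels and the other coordinates fixed. The functionals $\mathcal D$ and $\tilde{\mathcal D}$ are those of lemma 3 for the two families of atoms. A displacement $W$ of the $U_i$ is a displacement $2^{j+k}W$ of the $Z_i^u$.

*The terms $\tilde{\mathcal D}$.* Apply part 1 of lemma 3 with exponent $\kappa/2$, and put $p_k=\sup_i\mathbf P(k_i=k)$. By Jensen's inequality and assumption 1, the total displacement on $I_l$ has expected $|\cdot|_*$ norm at most
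$$\frac Cu\sum_{k,j}2^k\,(u\pi_j2^lp_k)^{\kappa/2}\le Cu^{\kappa/2-1}2^{l\kappa/2}.$$
Dividing by $R_l$ and summing over $l$ bounds its expected $\|\cdot\|_R$ norm by $Cu^{\kappa/2-1}$.

*The terms $\mathcal D$.* Put $a=1/(2q_0)$, and define $y=y_{lk}$ by
$$y^{1-\gamma}=u^aR_l2^{-k-|k|}.$$
Apply part 2 of lemma 3 with $M=\lceil(y/2^j)^4\rceil$ and exponent $(1-\gamma)/8$. Cells with $2^j\ge y$ have $M=1$ and are not displaced. The total displacement on $I_l$ is therefore surely bounded by
$$\frac Cu\sum_k2^k\sum_{j:\,2^j<y}2^{j(1-\gamma)}(y/2^j)^{(1-\gamma)/2}\le\frac Cu\sum_k2^ky_{lk}^{1-\gamma}\le Cu^{a-1}R_l .$$

Given $\sigma$ and the labels, the variables $\eta$ of different cells are independent and centered. Since $\alpha+2\gamma<4$, their weighted sum has second moment at most
$$\frac Cu\,\mathbf E\sum_{l,k}n_{lk}\sum_j2^{-j(\alpha+2\gamma)}\min\{1,(2^j/y)^4\}\le\frac Cu\,\mathbf E\sum_{l,k}n_{lk}\,y_{lk}^{-(\alpha+2\gamma)}.$$
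Now $y_{lk}^{-(\alpha+2\gamma)}=u^{-1/2}R_l^{-q_0}2^{(k+|k|)q_0}$, and $\sum_kn_{lk}2^{(k+|k|)q_0}\le\sum_{i\in I_l}(1+\sigma_i^{2q_0})$. So the second moment is at most $Cu^{-3/2}\sum_l2^lR_l^{-q_0}$.

Finally, use $|\langle W,\nabla\Phi\rangle|\le\Lambda\|W\|_R$ and $|\Phi|\le1$. After averaging over $\sigma$, the absolute value of (7) is at most
$$C\Lambda(u^{\kappa/2-1}+u^{a-1})+Cu^{-3/4}\Big(\sum_l2^lR_l^{-q_0}\Big)^{1/2}.$$
Integrating over $0<u<1$ proves the lemma. ∎

**Lemma 5.** *Let an observation $\mathcal N$ have conditional law $P_v$ given $v$. Put $\mathsf h_k^2=\int(\sqrt{dP_v}-\sqrt{dP_{v^{(k)}}})^2$. Then*
$$\|\mathbf E(v_i-\bar v_i\,|\,\mathcal N)\|_2\le2\sum_k\delta_{i-k}\|\mathsf h_k\|_4 .$$

*Proof.* Take a bounded $\Upsilon$ with $\|\Upsilon(\mathcal N)\|_2\le1$. Put $g(v)=\int\Upsilon dP_v$ and $s(v)=(\int\Upsilon^2dP_v)^{1/2}$. The Cauchy–Schwarz inequality gives
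$$|g(v)-g(v^{(k)})|\le\mathsf h_k\big(s(v)+s(v^{(k)})\big).$$
The sequence $v^{(k)}$ does not involve $e_k$, and $D_{ik}$ integrates to zero over $e_k$. So $\mathbf ED_{ik}\,g(v^{(k)})=0$. By Hölder's inequality,
$$|\mathbf E(v_i-\bar v_i)\Upsilon(\mathcal N)|=\Big|\sum_k\mathbf ED_{ik}\big(g(v)-g(v^{(k)})\big)\Big|\le2\sum_k\|D_{ik}\|_4\|\mathsf h_k\|_4 .$$
Take the supremum over $\Upsilon$. ∎

The next proof uses two standard facts about point processes on a bounded interval. First, the squared Hellinger distance between Poisson processes with rates $\mu_t,\mu_t'$ is at most $\int(\sqrt{\mu_t}-\sqrt{\mu_t'})^2dt$.

Second, let $N$ be conditionally Poisson with a square integrable random rate $\mu_t$ determined by $v$, and let $\bar\mu_t=\mathbf E\mu_t$. Let $\mathcal G$ be conditionally independent of $N$ given $v$, and put $\hat\mu_t=\mathbf E(\mu_t|\mathcal G,N_{<t})$. The likelihood formula [21, chapter VI] shows that the mean relative entropy of the law of $N$ given $\mathcal G$, with respect to the Poisson law of rate $\bar\mu$, is
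$$\mathbf E\int\Big(\hat\mu_t\log\frac{\hat\mu_t}{\bar\mu_t}-\hat\mu_t+\bar\mu_t\Big)dt\le\int\frac{\|\mathbf E(\mu_t-\bar\mu_t|\mathcal G,N)\|_2^2}{\bar\mu_t}\,dt.\tag{8}$$
The inequality uses $x\log x-x+1\le(x-1)^2$ and conditional Jensen's inequality.

**Lemma 6.** *Suppose assumption 1 holds and $R_l\ge1$. Put $\mathcal S=\sum_l2^lR_l^{-2\alpha}$. For $\Phi\in\mathcal L_R(\Lambda)$,*
$$|\mathbf E\Phi(X')-\mathbf E\Phi(X'')|\le15\Lambda+C\mathcal S^{1/2}.$$

*Proof.* We may assume $\mathcal S\le1$. Let $\Phi$ depend on $n$ coordinates. Set $\lambda_i=R_l^{-\alpha}$ for $i\in I_l$ with $i\le n$, and $\lambda_i=0$ for all other integers $i$. Then $\sum\lambda_i^2\le\mathcal S$.

On each $I_l$, realize the $X_i'$ as consecutive increments, of durations $v_i$, of a separate copy of $L$. Call a jump *small* if its modulus is at most $R_l^{3/4}$, *large* if it exceeds $R_l$, and *medium* otherwise. The three kinds of jumps form independent Lévy processes. Large jumps have rate $c_\Pi\lambda_i$, and medium jumps have a rate $\beta_i\le c_\Pi\lambda_i^{3/4}$.

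Cut $I_l$ into consecutive full blocks $B$ of length $m_l=\lceil R_l^{\alpha/2}\rceil$ and a shorter remainder. Construct a sequence $Z$ as follows.

- Its small part consists of increments of the same small-jump process, with durations $\bar v_i$ in place of $v_i$.
- On a full block $B$, it has the same medium jumps as $X'$. Each is independently reassigned to a site $i\in B$ with probability $\bar v_i/\bar v(B)$.
- On the remainder, it has fresh medium jumps with rate $\beta_i\bar v_i$.
- Its large jumps are those of $X'$, at the same sites.

*The distance between $X'$ and $Z$.* Fix $l$ and write $R=R_l$, $y=R^{3/4}$. By (3), the two clocks on $I_l$ differ by at most $R^\alpha$, except with probability $C2^lR^{-2\alpha}$.

The small-jump process is symmetric. Over a duration at most $R^\alpha$, its cumulant of order $2j$ is at most $C_jR^\alpha y^{2j-\alpha}\le C_j(R^\alpha y^{2-\alpha})^j$. So its moment of order $2j$ is at most $C_jR^{2j-j(2-\alpha)/4}$. Condition on $v$, take $j$ large, and use Markov's inequality with a union bound. The partial sums of the two small parts then differ by at most $R$, except with probability $C2^lR^{-2\alpha}$.

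For either sequence, a given block or remainder contains eight or more medium jumps with probability at most $C(R^{-3\alpha/4}m_l)^8\le CR^{-2\alpha}$. The medium parts have equal totals on each full block. Their partial sums therefore differ by at most $14R$, except with probability $C2^lR^{-2\alpha}$. Summing over $l$,
$$\mathbf P(\|X'-Z\|_R>15)\le C\mathcal S.\tag{9}$$

*The law of $Z$.* Represent the arrivals of the medium and large jumps of $Z$ by point processes $N',N$ on $(0,n]$. Given $v$, they are independent Poisson processes. On $(i-1,i]$, the rate of $N$ is $c_\Pi\lambda_iv_i$. The rate of $N'$ is $\beta_i\bar v_i\,v(B)/\bar v(B)$ on a full block and $\beta_i\bar v_i$ on a remainder.

The jump sizes and the small part of $Z$ are independent of $(v,N',N)$. If $N'$ and $N$ were independent Poisson processes with their mean rates, $Z$ would have the law of $X''$. It thus suffices to bound the relative entropy of $(N',N)$ with respect to that Poisson law.

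Use $|\sqrt x-\sqrt{x'}|\le|x-x'|/\sqrt x$, together with $\|v_j^{-1/2}\|_8\le C$ and $\|v(B)^{-1/2}\|_8\le Cm_l^{-1/2}$. The last bound follows from Jensen's inequality. Since $\beta_j/m_l\le C\lambda_j^{5/4}$ and $\lambda_j\le1$, the Hellinger distances in lemma 5 satisfy
$$\|\mathsf h_k\|_4\le C\sum_j\delta_{j-k}\lambda_j^{5/8}\ \text{ for }\mathcal N=N',\qquad\|\mathsf h_k\|_4\le C\sum_j\delta_{j-k}\lambda_j^{1/2}\ \text{ for }\mathcal N=(N',N).$$
Define $A_s(i)=\sum_{j,k}\delta_{i-k}\delta_{j-k}\lambda_j^s$. Lemma 5 gives
$$\|\mathbf E(v_i-\bar v_i|N')\|_2\le CA_{5/8}(i),\qquad\|\mathbf E(v_i-\bar v_i|N',N)\|_2\le CA_{1/2}(i).$$
Apply (8) first to $N'$ with trivial $\mathcal G$, using the Cauchy–Schwarz inequality within each full block. Then apply it to $N$ with $\mathcal G=\sigma(N')$. By the chain rule, the relative entropy is at most
$$C\sum_i\lambda_i^{3/4}A_{5/8}(i)^2+C\sum_i\lambda_iA_{1/2}(i)^2 .$$
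For $0<s<1$, Young's convolution inequality gives $\sum_iA_s(i)^{2/s}\le\Theta^{4/s}\mathcal S$. Hölder's inequality then gives
$$\sum_i\lambda_i^{2-2s}A_s(i)^2\le\Theta^4\mathcal S .$$
Taking $s=5/8$ and $s=1/2$ bounds the relative entropy by $C\mathcal S$. Pinsker's inequality and (9) finish the proof. ∎

*Proof of theorem 1.* By Cauchy condensation, $\sum_l2^lr_{2^l}^{-q}<\infty$. Choose positive $z_l\to\infty$ so that $a_l=z_l2^lr_{2^l}^{-q}$ is still summable. Define $R_l$ by
$$2^lR_l^{-q}=\sum_{k\ge l}a_k2^{-(k-l)/2}.$$
Then
$$\sum_l2^lR_l^{-q}<\infty,\qquad R_l=o(r_{2^l}),\qquad R_{l+1}\ge2^{1/(2q)}R_l,\qquad R_l\ge c2^{l/q}.$$
After multiplying $R$ by a constant, we may assume $R_l\ge2^{l\kappa}$ with $\kappa=\min\{1/q,1/2\}$.

For $b\ge1$ we have $\mathcal L_R(\Lambda)=\mathcal L_{bR}(b\Lambda)$. Lemmas 4 and 6, applied with radii $bR_l$, give
$$\sup_{\Phi\in\mathcal L_R(\Lambda)}|\mathbf E\Phi(X)-\mathbf E\Phi(X'')|\le Cb\Lambda+Cb^{-q/2}.$$
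With $b=\Lambda^{-1/2}$, the right side tends to zero as $\Lambda\downarrow0$. By lemma 1, there is a coupling with $\|X-X''\|_R<\infty$ almost surely. For $n\in I_l$, it satisfies
$$|S_n-T_n|\le\|X-X''\|_R\sum_{k\le l}R_k\le C\|X-X''\|_RR_l=o(r_n).$$
The rest of $L$ is drawn from its conditional law given $(T_n)$.

If the $\sigma_i$ are non-random, then $X'=X''$. Lemma 6 is not needed, and the argument works with $q_0$ in place of $q$. ∎

## C Proof of theorem 2

Fix a coupling, and let $X''$ now denote the increments of $T$. Extend the space, if necessary, so that it also carries $\sigma$. Multiplying $r_n$ by a constant preserves the hypotheses. So it suffices to show that
$$\mathcal E=\{|S_n-T_n|\le r_n\text{ for all }n\}$$
has probability zero.

Let $q'$ be the exponent in the divergent series. By Cauchy condensation, the series still diverges when $r_n$ is replaced by $\max\{r_n,n^{1/q'}\}$. Hence we may assume $r_n\ge n^{1/q'}$. Below, $\Gamma>2$ is a large constant.

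*Proof of part 1.* Put $y_i=\Gamma r_{i+h}$, $w_i=c_\Pi^2y_i^{-2\alpha}$ and $V_n=\sum_{i\le n}w_i$, so that $V_n\to\infty$. Define
$$\mathcal A_i=\{\min(|X_i|,|X_{i+h}|)>y_i\},\qquad\mathcal A_i^\pm=\{\min(|X_i''|,|X_{i+h}''|)>(1\mp2/\Gamma)y_i\}.$$
On $\mathcal E$ we have $|X_i-X_i''|\le2r_i$, and therefore
$$\mathbf 1_{\mathcal A_i^-}\le\mathbf 1_{\mathcal A_i}\le\mathbf 1_{\mathcal A_i^+}.\tag{10}$$
By (4), $x^\alpha\mathbf P(|\epsilon_1|>x)$ is bounded and tends to $c_\Pi$. Together with assumption 1, this gives
$$\mathbf E\left|\mathbf P(\mathcal A_i|\sigma)/w_i-v_iv_{i+h}\right|\to0 .$$
Given $\sigma$, the events $\mathcal A_i$ are $h$-dependent, so their count up to time $n$ has mean conditional variance $O(V_n)$. By (3) for products, $\sum_{i\le n}w_iv_iv_{i+h}$ also has variance $O(V_n)$. Consequently,
$$\sum_{i\le n}\mathbf 1_{\mathcal A_i}=\sum_{i\le n}w_i\,\mathbf Ev_iv_{i+h}+o_p(V_n).$$
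The same argument for the independent variables $X_i''$ gives
$$\sum_{i\le n}\mathbf 1_{\mathcal A_i^\pm}=(1\mp2/\Gamma)^{-2\alpha}\sum_{i\le n}w_i\,\bar v_i\bar v_{i+h}+o_p(V_n).$$
Choose $\Gamma$ large. By assumption 3, one of the inequalities in (10), summed over $i\le n$, fails with probability tending to one. Hence $\mathbf P(\mathcal E)=0$. ∎

*Proof of part 2.* Define $t_l$ by $t_l^{\gamma-1}=\Gamma r_{2^{l+1}}$, so that $t_l\to0$. Inside $I_l$, take $\lfloor2^l/m_l\rfloor$ disjoint intervals $B$ of length $m_l=\lceil t_l^{-\alpha}\rceil$, and write $t_B=t_l$.

Let $V_N$ be the sum of $t_B^{2\gamma}$ over the intervals with $l\le N$. We have $\sum_l2^lt_l^{\alpha+2\gamma}=\infty$ by hypothesis. Also $\sum_lt_l^{2\gamma}<\infty$, because $r_n\ge n^{1/q_0}$. Thus $V_N\to\infty$.

Put $\zeta_B=\exp(\mathrm it_BX(B))$ and $\zeta_B''=\exp(\mathrm it_BX''(B))$. On $\mathcal E$,
$$|\zeta_B-\zeta_B''|\le2t_lr_{2^{l+1}}=2t_B^\gamma/\Gamma.\tag{11}$$

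Write $t=t_B$ and $m=|B|$. The following estimates are uniform in $B$ as $l\to\infty$. Telescoping gives
$$\mathbf E(\zeta_B|\sigma)-e^{-c_Gt^\alpha v(B)}=\sum_{i\in B}(\varphi_F-\varphi_G)(\sigma_it)\prod_{j\in B,\,j<i}\varphi_F(\sigma_jt)\prod_{j\in B,\,j>i}\varphi_G(\sigma_jt).$$
By (2), the product in the $i$th term differs from $e^{-c_Gt^\alpha v(B)}$ by at most $Ct^{\alpha+\gamma}\sum_{j\in B}\sigma_j^{\alpha+\gamma}+c_Gt^\alpha v_i$. This is $o(1)$ in $L^2$.

By assumptions 1 and 4, the right side of the display is then $c_1t^\gamma d_B+o(t^\gamma)$ in $L^1$, where
$$d_B=e^{-c_Gt^\alpha v(B)}\,t^\alpha\sum_{i\in B}\sigma_i^{\alpha+\gamma}\ \ge\ e^{-c_Gt^\alpha v(B)}\,(v(B)/m)^{1+\gamma/\alpha}.$$
The inequality is Jensen's, combined with $t^\alpha m\ge1$. By (3), $d_B\ge c$ with probability tending to one, for a constant $c>0$ that does not depend on $\Gamma$.

Again by (3), $e^{-c_Gt^\alpha v(B)}-\mathbf E\zeta_B''$ is $O(t^{\alpha/2})$ in $L^2$. This is $o(t^\gamma)$ if $\gamma<\alpha/2$, and the difference is zero if $\sigma$ is non-random. Therefore
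$$Q_B=t^{-\gamma}\,\mathrm{Re}\left[\overline{c_1}\big(\mathbf E(\zeta_B|\sigma)-\mathbf E\zeta_B''\big)\right]$$
satisfies $\mathbf E(c_2-Q_B)_+\to0$, for a constant $c_2>0$ that does not depend on $\Gamma$.

The $\zeta_B$ are conditionally independent given $\sigma$, and the $\zeta_B''$ are independent. Summing over the intervals with $l\le N$, we obtain
$$\sum_Bt_B^\gamma\,\mathrm{Re}\left[\overline{c_1}(\zeta_B-\zeta_B'')\right]=\sum_Bt_B^{2\gamma}Q_B+O_p(V_N^{1/2})\ge c_2V_N-o_p(V_N).$$
On $\mathcal E$, (11) bounds the left side by $2|c_1|V_N/\Gamma$. Taking $\Gamma>2|c_1|/c_2$ gives $\mathbf P(\mathcal E)=0$. ∎
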